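\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}

\begin{document}

\title[Extensions of locally matricial algebras by averaging]{Extensions of locally matricial and locally semisimple algebras by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl proved that extensions preserve the class of locally matricial algebras over any field, and that they preserve the class of locally finite dimensional semisimple algebras exactly when the field is perfect. We obtain both positive results from one short argument, in which a local unit of the ideal is averaged over an arbitrary lift of a separability idempotent. It uses neither regular rings nor the lifting of subalgebras. We also give a simpler counterexample over non-perfect fields and a direct proof of Goodearl's theorem on locally unit-regular extensions.
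\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An algebra over a field $K$ is called \emph{matricial} if it is isomorphic to a finite direct product of full matrix algebras over $K$. If $\mathcal P$ is a property of algebras, we say that $R$ is \emph{locally $\mathcal P$} when every finite subset of $R$ lies in a subalgebra with property $\mathcal P$. We are concerned with whether such a local property passes from an ideal $J$ and the quotient $R/J$ to the extension $R$. The following three theorems are due to Goodearl \cite{Goo}, and our purpose is to give simpler proofs of them.

\begin{theoremA*}
{\rm[Theorem \ref{main}(b)]}
Over any field, an algebra $R$ is locally matricial as soon as it has an ideal $J$ for which $J$ and $R/J$ are locally matricial.
\end{theoremA*}

\begin{theoremB*}
{\rm[Corollary \ref{perfect} and Example \ref{nonperfect}]}

{\rm(1)} Over a perfect field, an algebra $R$ is locally finite dimensional semisimple as soon as it has an ideal $J$ for which $J$ and $R/J$ are locally finite dimensional semisimple.

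{\rm(2)} The statement in {\rm(1)} is false over every non-perfect field.
\end{theoremB*}

\begin{theoremC*}
{\rm[Theorem \ref{lur}]}
Over any field, an algebra $R$ is locally unit-regular as soon as it has a locally unit-regular ideal $J$ for which $R/J$ is locally finite dimensional semisimple.
\end{theoremC*}

The only earlier proofs known to us are those of \cite{Goo}. For Theorems A and B(1), they first use von Neumann regularity to lift a finite dimensional subalgebra of $R/J$ to $R$ \cite[Lemma 3.2]{Goo}, and then construct large idempotents of $J$ that centralize the lift. In the matricial case this is a computation with matrix units and quasi-inverses \cite[Proposition 3.3]{Goo}. Over a perfect field it is a separate argument, using projective modules over a regular tensor product and a passage through six cases \cite[Lemma 4.5, Theorem 4.6]{Goo}.

We replace these steps by the single formula
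$$
w = \sum_i a_i(1-f)b_i ,
$$
where $\sum_i a_i\otimes b_i$ is any lift of a separability idempotent from the quotient, and $f$ is a local unit of $J$. The lift satisfies the separability identities only up to error terms, but each error term has a tensor factor in $J$, and so is annihilated by $1-f$ once $f$ is large enough. Thus $w$ commutes with any prescribed finite subset of $R$, and so does a suitable idempotent polynomial in $w$. No subalgebra has to be lifted beforehand. The whole proof of Theorems A and B(1) consists of Lemma \ref{average} and Theorem \ref{main}. It applies to every locally separable quotient over any field, and so it also yields the mixed case \cite[Theorem 4.10]{Goo}.

Averaging over a separability idempotent is the classical device behind Maschke's theorem (see \cite[Chapter 10]{Pie}), and the passage from $w$ to an idempotent is Fitting's lemma. The plan of finishing the proof by cutting with a centralizing idempotent is taken from \cite[Theorem 3.4, Lemma 4.2]{Goo}. Such idempotents are algebraic counterparts of quasi-central approximate units \cite{Arv}, and Theorem A is the counterpart of the theorem of Brown and Elliott on extensions of AF C*-algebras \cite{Bro, Ell}. The last two sections, which treat Theorems B(2) and C, each begin by indicating what they owe to earlier work.

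\subsection{Conventions}
Algebras, ideals and tensor products are taken over a fixed field $K$. Algebras are associative and need not have an identity, and a subalgebra may have an identity different from that of the ambient algebra. The zero algebra counts as matricial. We write $R^+ = K1\oplus R$ for the result of adjoining a new identity to $R$; if $R$ is already unital, then $R^+\cong K\times R$. As in \cite{Goo}, \emph{f.d} stands for \emph{finite dimensional} and \emph{f.d.ss} for \emph{finite dimensional semisimple}.

We use the following consequences of the Wedderburn--Artin theorem. If $U$ is f.d.ss (resp., matricial), then so are its ideals and its corners $eUe$, for idempotents $e\in U$. Each ideal of $U$ has an identity, and that identity is central in $U$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separability}

A f.d.ss algebra $A$ is \emph{separable} if it has a \emph{separability idempotent}, that is, a tensor $\sum_i \alpha_i\otimes\beta_i\in A\otimes A$ such that
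\begin{equation}\label{sep}
\sum_i \alpha_i\beta_i = 1
\qquad\text{and}\qquad
\sum_i \alpha\alpha_i\otimes\beta_i = \sum_i \alpha_i\otimes\beta_i\alpha
\quad \forall\; \alpha\in A.
\end{equation}
For $M_n(K)$ one can take $\sum_i e_{i1}\otimes e_{1i}$, and for a finite direct product one adds the tensors of the factors. Hence, matricial algebras are separable, and $A^+$ is separable whenever $A$ is. For Theorem B(1) we need the textbook fact that \emph{every f.d.ss algebra over a perfect field is separable} \cite[\S\S10.2, 10.7]{Pie}.

\begin{lemma}\label{average}
Let $R$ be a unital algebra and $J$ a locally f.d.ss ideal such that $R/J$ is separable. Given f.d subspaces $V\subseteq R$ and $Y\subseteq J$, there is an idempotent $g\in 1+J$ which centralizes $V$ and satisfies $gY=0$.
\end{lemma}

\begin{proof}
Let $\pi: R\to R/J$ be the quotient map, and choose $a_i,b_i\in R$ such that $\sum_i\pi(a_i)\otimes\pi(b_i)$ is a separability idempotent for $R/J$. By \eqref{sep}, for each $v\in V$ the tensor
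$$
\delta(v) := \sum_i \bigl( va_i\otimes b_i - a_i\otimes b_iv \bigr)
$$
lies in $\ker(\pi\otimes\pi) = J\otimes R+R\otimes J$. Since $V$ and $Y$ are f.d, there is a f.d subspace $Z\subseteq J$ such that
$$
\delta(V)\subseteq Z\otimes R+R\otimes Z
\qquad\text{and}\qquad
b_iY\subseteq Z \quad \forall\; i.
$$
Let $f$ be the identity of a f.d.ss subalgebra of $J$ containing $Z$, so that $Z(1-f)=(1-f)Z=0$, and set
$$
w := \sum_i a_i(1-f)b_i .
$$
Then $\pi(w)=1$ and $wY=0$. The linear map $a\otimes b\mapsto a(1-f)b$ vanishes on $Z\otimes R+R\otimes Z$ and sends $\delta(v)$ to $vw-wv$. Thus $w$ centralizes $V$.

Since $1-w\in J$, the unital commutative algebra $K[w]$ is f.d. Its descending chain of ideals $w^nK[w]$ therefore stabilizes, giving $w^n=cw^{2n}$ for some $n\ge1$ and $c\in K[w]$. Now $g:=cw^n$ is an idempotent which centralizes $V$ and satisfies $gY=0$. Applying $\pi$ to $w^n=gw^n$ gives $\pi(g)=1$.
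\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locally f.d.ss by locally separable algebras}

Theorems A and B(1) are now proved together.

\begin{theorem}\label{main}
Let $J$ be an ideal of a $K$-algebra $R$.

{\rm(a)} If $J$ is locally f.d.ss and $R/J$ is locally separable, then $R$ is locally f.d.ss.

{\rm(b)} If $J$ and $R/J$ are locally matricial, then so is $R$.
\end{theorem}

\begin{proof}
We prove (a), giving the changes for (b) in parentheses. Let $X\subseteq R$ be finite. Its image in $R/J$ lies in a separable (matricial) subalgebra $R_0/J$, and $R_0^+/J\cong K\times (R_0/J)$ is again separable (matricial). It is enough to place $X$ in a f.d.ss (matricial) subalgebra $S$ of $R_0^+$, since $S\cap R_0$ is an ideal of $S$ and hence of the same type. So we may assume that $R$ is unital and $R/J$ is separable (matricial).

Let $\pi:R\to R/J$ be the quotient map, and choose a f.d subspace $V\supseteq X$ with $\pi(V)=R/J$. Apply Lemma \ref{average} to $V$ and
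$$
Y := (V+V^2)\cap J,
$$
where $V^2$ is the span of the products of two elements of $V$. This yields an idempotent $g\in1+J$ centralizing $V$, with $gY=0$.

We claim that $gV$ is a subalgebra of $gRg$ isomorphic to $R/J$. Given $v_1,v_2\in V$, choose $v_3\in V$ with $\pi(v_3)=\pi(v_1v_2)$. Then $v_1v_2-v_3\in Y$, and so
$$
(gv_1)(gv_2)=gv_1v_2=gv_3\in gV.
$$
Moreover, $\pi(gv)=\pi(v)$ for $v\in V$, and if this is zero, then $v\in Y$ and $gv=0$. Thus $\pi$ maps $gV$ isomorphically onto $R/J$, as claimed.

Finally, set $e:=1-g\in J$, and choose a f.d.ss (matricial) subalgebra $U\subseteq J$ containing $\{e\}\cup eX$. As $e$ and $g$ are orthogonal,
$$
S := gV+eUe \cong (R/J)\times eUe
$$
is a f.d.ss (matricial) subalgebra of $R$. Every $x\in X$ commutes with $e$, and therefore $x=gx+e(ex)e\in S$.
\end{proof}

\begin{corollary}\label{perfect}
Suppose $K$ is perfect and $J$ is an ideal of a $K$-algebra $R$. If $J$ and $R/J$ are locally f.d.ss, then so is $R$.
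\end{corollary}

\begin{proof}
Since $K$ is perfect, $R/J$ is locally separable, and Theorem \ref{main}(a) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-perfect fields}

Like \cite[Example 4.7]{Goo}, the next example is obtained by adjoining a scalar-plus-nilpotent matrix to an algebra of finite matrices. Our choice of the nilpotent part reduces the verification to one telescoping sum.

\begin{example}\label{nonperfect}
Over any non-perfect field $K$, there is an algebra $R$ which is not locally f.d.ss, but which has a locally f.d.ss ideal $J$ such that $R/J$ is a finite field extension of $K$.
\end{example}

\begin{proof}
Let $p$ be the characteristic of $K$, choose $\alpha\in K\setminus K^p$, and let $L=K(\tau)$ with $\tau^p=\alpha$. The polynomial $\xi^p-\alpha\in K[\xi]$ is irreducible, so $L\cong K[\xi]/\langle \xi^p-\alpha\rangle$.

Let $W$ be an $L$-vector space with basis $u_0,v_0,u_1,v_1,\dots$, and let $J$ consist of the $L$-linear operators on $W$ whose matrices have only finitely many nonzero entries. Being a union of a chain of algebras $M_n(L)$, the $K$-algebra $J$ is locally f.d.ss. Define an $L$-linear operator $N$ by
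$$
Nu_i = v_i-v_{i+1}, \qquad Nv_i=0 \qquad (i\ge0),
$$
and set $t:=\tau+N$. Since $N^2=0$, we have $t^p=\alpha$, whence $K[t]\cong L$. The matrix of $t$ is row- and column-finite, so $R:=K[t]+J$ is a $K$-algebra with $J$ as an ideal. As $1\notin J$, we get $R/J\cong L$.

Let $y\in J$ be the diagonal matrix unit with $yv_0=v_0$, and suppose that some f.d.ss subalgebra $S\subseteq R$ contains $t$ and $y$. The identity $e$ of the ideal $S\cap J$ satisfies $ey=y$ and $et=te$. Hence $ev_0=v_0$ and, since $e$ is $L$-linear, $eN=Ne$. Because $e\in J$, we have $ev_n=0$ for some $n\ge1$. Then
$$
v_0 = e(v_0-v_n) = eN(u_0+\dots+u_{n-1}) = Ne(u_0+\dots+u_{n-1}) \in N(W).
$$
This is impossible, since the coordinates of any vector in $N(W)$ sum to zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local unit-regularity}

A ring is \emph{regular} if each of its elements $x$ can be written as $xzx$. In a unital ring, $x$ is \emph{unit-regular} if $z$ can be taken to be a unit, and this property is unaffected by multiplying $x$ by units. A unital ring is \emph{unit-regular} if all its elements are, which is the case for f.d.ss algebras. We use two standard facts: every finite subset of a regular ring lies in a corner of that ring \cite[Lemma 2]{FaUt}, and corners of unit-regular rings are unit-regular \cite[Corollary 4.7]{vnrr}.

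In \cite{Goo}, Theorem C is deduced from the lifting of f.d subalgebras together with a criterion of Baccella \cite[Lemma 3.5]{Bac}. We need only the following one-generator version of \cite[Lemma 3.2]{Goo}. It will be used twice, the second time to prove directly the part of Baccella's criterion that is required.

\begin{lemma}\label{triangular}
Let $J$ be a regular ideal of a unital algebra $R$, and suppose $q(x)\in J$ for some $x\in R$ and $q\in K[\xi]$. Then there is an idempotent $g\in1+J$ such that $gx\in gRg$ and $q(gx)=0$ in the unital algebra $gRg$.
\end{lemma}

\begin{proof}
Set $y:=q(x)$, write $y=yzy$ with $z\in J$, and let $g:=1-yz$. Then $g$ is idempotent and $gy=0$, whence $gx(1-g)=gxyz=gyxz=0$. Thus $gx=gxg$, and so $(gx)^k=gx^k$ for all $k\ge1$. Evaluated in $gRg$, therefore, $q(gx)=gy=0$.
\end{proof}

Locally f.d.ss algebras are locally unit-regular and algebraic over $K$, so the next result contains Theorem C.

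\begin{theorem}\label{lur}
Let $J$ be an ideal of a $K$-algebra $R$. If $J$ and $R/J$ are locally unit-regular and $R/J$ is algebraic over $K$, then $R$ is locally unit-regular.
\end{theorem}

\begin{proof}
It suffices to show that $R^+$ is unit-regular. For then its ideal $R$ is regular, and each finite subset of $R$ lies in a unit-regular corner $eRe=eR^+e$ with $e\in R$. The algebra $R^+/J$ is algebraic, and it is unit-regular because it is a union of unital subalgebras $B^+\cong K\times B$ with $B$ unit-regular. So we may assume that $R$ is unital and $R/J$ is unit-regular, and we must show that any $x\in R$ is unit-regular. Let $\pi:R\to R/J$ be the quotient map.

Choose $u\in R$ such that $\pi(u)$ is a unit and $\pi(xu)$ is idempotent. Being an algebraic unit, $\pi(u)$ is a root of a polynomial $q$ with $q(0)\ne0$. By Lemma \ref{triangular}, there is an idempotent $g_0\in1+J$ such that $g_0u$ is a root of $q$ in $g_0Rg_0$, and hence a unit there. Thus $u':=g_0u+1-g_0$ is a unit of $R$ with $\pi(u')=\pi(u)$. After replacing $x$ by $xu'$, we have $x^2-x\in J$.

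Lemma \ref{triangular} now provides an idempotent $g\in1+J$ such that $d:=gx$ is an idempotent of $gRg$. Write $x=d+j$, where $j:=(1-g)x\in J$ and $dj=0$. Since $(jd)^2=0$, the element $1-jd$ is a unit, and
$$
(1-jd)x = d+y, \qquad\text{where}\quad y:=j(1-d)\in(1-d)J(1-d).
$$
It remains to see that $d+y$ is unit-regular. The ring $(1-d)J(1-d)$ is regular, so it contains an idempotent $h$ with $y=hyh$. Choose a unit-regular subalgebra $S\subseteq J$ containing $h$ and $y$. Then $y=yvy$ for some unit $v$ of $hSh$. Now $v+1-h$ is a unit of $R$, and since $dh=hd=0$, we obtain $(d+y)(v+1-h)(d+y)=d+y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%% References %%%%%%%%%%%%%%%%%%%%%%
\end{document}
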